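\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{\widehat{\ell}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}\ }

\title{Learning from Rejections:\\
Optimal Strategic Classification with Private Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
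\maketitle

\begin{abstract}
People who are screened by a classifier differ in how far they can alter their
features, and the decision-maker usually sees neither this \emph{budget} nor the
original features. Shao, Blum and Montasser (2023) formalized this problem for a
class of $n$ hypotheses. They showed that learners which use only their mistakes
need $\widetilde\Omega(n/\eps)$ samples, and left open both the optimal sample
complexity and the agnostic case. We settle both questions up to constant factors.
The sample complexity is $\Theta(\log(1+n\eps)/\eps^2)$ in the realizable case and
$\Theta(\log(1+n\eps)/\eps^3)$ in the agnostic case, an exponential improvement in
$n$. We also determine the minimax mistake bound and Stackelberg regret for every
horizon $T$. For $T\le n\le e^{\sqrt T}$ they are $\Theta(\sqrt{T\log n\log T})$
and $\Theta(T^{2/3}\log^{1/3}n)$. Our algorithms follow the clean-data principle of
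Harris, Podimata and Wu: they read an agent's features only when those features are
certain to be unmodified, which for us means only when the agent is rejected.
\end{abstract}

\section{Introduction}
A lender or an admissions office that publishes its decision rule should expect
applicants to adapt to it. Applicants are not equally able to do so. One student
can afford to sit an examination four times and another only once, and the
application does not say which is which. When an applicant is accepted with
features on the boundary of the rule, the decision-maker cannot tell where that
applicant started or how much further they could have gone.

This makes errors hard to learn from. In ordinary classification, a single example
can discredit half of the candidate rules. A wrongly accepted applicant who has
manipulated may discredit only the rule that was deployed. Accordingly, the known
guarantees for general hypothesis classes in this setting are those obtained by
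testing the rules one at a time. Rejected applicants, however, have nothing to gain
by manipulating, so their features are genuine. \emph{We show that if the deployed
rule is suitably randomized, the rejected applicants reveal enough about the
accepted ones to evaluate all candidate rules at once.}

\subsection{Contributions}
We work in the model of Shao, Blum and Montasser~\cite{SBM}. A \emph{principal}
knows a metric space and a class $\cH$ of $n$ classifiers. Each \emph{agent} can
move within a ball of private radius, and the principal sees only the agent's label
and modified features. This is the setting called $(\bot,\Delta)$ in~\cite{SBM}.
That paper poses its optimal sample complexity as an open problem, and also asks
for sample complexity and regret bounds without realizability.

Table~\ref{tab} gives the answers. Our main result is that
$\Theta(\log(1+n\eps)/\eps^2)$ agents are necessary and sufficient in the
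realizable case (Theorem~\ref{thm:pac}). So testing hypotheses one at a time is
optimal when $\eps=O(1/n)$, whereas for fixed $\eps$ the dependence on $n$ is only
logarithmic. The same method yields the optimal mistake bound
(Theorem~\ref{thm:mb}). This bound contains a factor $\sqrt{\log T}$, which we
prove to be necessary. The factor is absent if the original features are disclosed
after each round~\cite{SBM}, so it is exactly the price of not seeing them.

We then drop realizability and again obtain matching bounds
(Theorem~\ref{thm:agn}). For large classes the regret grows as $T^{2/3}$, in
contrast with the $\sqrt T$ that is possible when manipulation power is
known~\cite{HMS}. This remains true even if the original features are shown to the
principal before each round (Proposition~\ref{prop:first}).

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & Previous upper bound & This work\\
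\midrule
Realizable sample complexity & $\widetilde O(n/\eps)$ \cite{SBM}
  & $\Theta(\log(1+n\eps)/\eps^2)$\\
Realizable mistake bound & $O(n)$ \cite{SBM} & $\Theta(\sqrt{T\log n\log T})$\\
Agnostic sample complexity & $O(n/\eps^2)$, via bandits \cite{AB}
  & $\Theta(\log(1+n\eps)/\eps^3)$\\
Agnostic regret & $O(\sqrt{nT})$, via bandits \cite{AB}
  & $\Theta(T^{2/3}\log^{1/3}n)$\\
\bottomrule
\end{tabular}
\caption{Rates when only modified features are observed. The two online rates are
shown for $T\le n\le e^{\sqrt T}$; Theorems~\ref{thm:mb} and~\ref{thm:agn} cover
every $T$.}
\label{tab}
\end{table}

\subsection{Related work}
\xhdr{Clean data in strategic learning}
Our starting point is the work of Harris, Podimata and Wu~\cite{HPW} on linear
rewards with a known, common budget. Their algorithm uses the agents' incentives to
certify that certain reports are unmodified, and fits its model to those reports
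alone. In their extension to bandit feedback they observe that rejected agents are
of this kind. To show that the certified reports suffice, they assume a diverse
population. We make no such assumption, and randomize the classifier instead.

\xhdr{Unknown manipulation power}
Strategic classification goes back to~\cite{Hardt}, with online linear versions
in~\cite{Dong,CLP,ABBN}. The closest work to ours is~\cite{SBM}. When the original
features are disclosed after each round, it proves a sample bound of
$O(\log^2 n/\eps)$ and a mistake bound of $O(\sqrt{T\log n})$. When they are not
disclosed, it leaves the sample complexity between $\Omega(\log n/\eps)$ and
$\widetilde O(n/\eps)$, and proves $\widetilde\Omega(n/\eps)$ for
\emph{conservative} learners, which ignore rounds without a mistake. Our algorithm
is not conservative, since it learns from correct rejections.\footnote{The same
paper states an $\Omega(n/\eps)$ bound for learners whose output lies in $\cH$. Our
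output does lie in $\cH$, so that bound must be read in the regime $\eps=O(1/n)$,
where it agrees with ours.} We borrow from~\cite{SBM} the ordering of hypotheses by
distance from the agent, the use of unions of random hypotheses, and the use of
singleton classes in lower bounds. Other models of unknown manipulation are studied
in~\cite{LUB,CMMS,AYZ}. For a \emph{known} manipulation graph~\cite{ABY}, Hutton,
Melrod and Shao~\cite{HMS} recently obtained the optimal regret
$O(\sqrt{T\log n})$ and a mistake lower bound of $\Omega(\min\{n,\sqrt T\})$. In
their model one unmodified example determines the loss of every hypothesis. With
private budgets it does not.

\xhdr{Bandits and expert advice}
Smoothed loss estimators appear in~\cite{KLSZ}, and optimistically biased ones
in~\cite{Neu}. Our term $\log(1+n\eps)$ is analogous to the term $\log(N/K)$ for
$K$-armed bandits with $N$ experts~\cite{Kale,Ito,CIM}. Our agnostic lower bound
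combines random expert advice with a perturbed monotone curve, as used for posted
prices by Kleinberg and Leighton~\cite{KL}. Algorithms for expert advice do not
apply directly here, because the advice depends on features that the principal
often never sees.

\section{Setting and background}\label{sec:setting}
Let $(\cX,d)$ be a known metric space. We identify a classifier with the set
$f\subseteq\cX$ that it labels positive, and let $\cH$ be a known class of $n$
classifiers. An agent is a triple $(x,r,y)$ of features $x\in\cX$, a budget
$r\ge0$ and a label $y\in\{-1,+1\}$.

\begin{definition}[Agent response]\label{def:br}
A classifier $f$ \emph{accepts} $(x,r,y)$ if it contains a point within distance
$r$ of $x$. The agent then reports a nearest such point. Otherwise $f$
\emph{rejects} the agent, who reports $x$. The \emph{loss} of $f$ is $1$ if it
accepts a negative agent or rejects a positive one, and $0$ otherwise.
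\end{definition}

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{Classification with private budgets.} In round $t=1,\dots,T$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item The principal draws and publishes a classifier $f_t$, not necessarily in $\cH$.
\item A hidden agent $(x_t,r_t,y_t)$ responds to $f_t$ as in Definition~\ref{def:br}.
\item The principal sees the report, the decision and $y_t$, and incurs the loss
$\ell_t(f_t)$.
\end{enumerate}}}
\end{center}

\begin{definition}[Regret and mistake bound]
The \emph{Stackelberg regret} on a fixed sequence of agents is
$\E\sum_t\ell_t(f_t)-\min_{h\in\cH}\sum_t\ell_t(h)$. The sequence is
\emph{realizable} if the minimum is $0$. The \emph{mistake bound} is the worst
regret over realizable sequences.
\end{definition}

\begin{definition}[Sample complexity]
Let the agents be i.i.d.\ from an unknown distribution, and let $\err(f)$ be the
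expected loss of $f$. The \emph{agnostic sample complexity} is the least $T$ after
which the principal can, for every distribution, output $f$ with
$\err(f)\le\min_{h\in\cH}\err(h)+\eps$ with probability at least $2/3$. The
\emph{realizable} sample complexity considers only distributions for which the
minimum is $0$.
\end{definition}

As in~\cite{SBM}, minimax rates refer to the worst $(\cX,d,\cH)$ with $|\cH|=n$.
Our upper bounds hold for every space and class, whatever the accepted agents
report. Our lower bounds hold for all randomized learners, proper or not, and for
every tie-breaking rule. Throughout, $n$ exceeds an absolute constant, $\eps$ is
below an absolute constant, classifiers are measurable, and logarithms are natural.
We write
\[
\Lambda(w)=\log(1+nw),
\]
and often use that $\Lambda(w)/w$ is decreasing in $w$.

\section{Strategic classification from rejected agents}\label{sec:real}
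This section treats realizable agents. Algorithm~\ref{alg} keeps a distribution
$p$ over $\cH$ and has a resolution parameter $w\in(0,1/2]$. It has three
components.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item It deploys a union of random hypotheses. The \emph{rank} of this union, from
lenient to strict, has a law that does not depend on the agent.
\item It reads features only after a rejection, and divides by known rank
probabilities to correct for the selection.
\item It updates $p$ by mirror descent, with a regularizer whose range is at most
$1+\Lambda(w)$.
\end{enumerate}

\xhdr{Ranks}
Fix $p$ and an agent $(x,r,y)$. The budgets with which an agent at $x$ would be
accepted by $h$ form an upward-closed set, so these sets are nested as $h$ varies.
Sort $\cH$ from the largest set to the smallest, breaking ties by a fixed index.
The order depends only on $x$. Following it, cut $(0,1]$ into consecutive left-open
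intervals $I_h$ of length $p(h)$. Let $a$ be the total weight of the hypotheses
that accept the agent.

The principal draws $k$ from a law $\nu$ on $\{0,1,2,\dots\}$, draws
$h_1,\dots,h_k$ independently from $p$, and deploys $f=h_1\cup\dots\cup h_k$. Using
fresh randomness, let $U_j$ be uniform on $I_{h_j}$, and define the rank
$U=\min_jU_j$. If $k=0$ then $f=\emptyset$, and we take $U$ uniform on $(1,1+w]$.

\begin{proposition}[Clean ranks]\label{prop:rank}
For every $p$ and every agent:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] $I_h\subseteq(0,a]$ if $h$ accepts, and $I_h\subseteq(a,1]$ if $h$ rejects.
\item[(ii)] The deployed classifier rejects if and only if $U>a$. In that case the
principal can compute $U$ and all the intervals $I_h$.
\item[(iii)] $\P(U>u)=\sum_k\nu(k)(1-u)^k$ for $u\in[0,1]$.
\end{enumerate}
\end{proposition}
\begin{proof}
The accepting hypotheses form an initial segment of the order, which gives (i). A
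union accepts exactly when one of its members does, and a rejected agent reports
$x$, which gives (ii). Since $I_h$ is chosen with probability equal to its length,
the $U_j$ are i.i.d.\ uniform on $(0,1]$, which gives (iii).
\end{proof}

\xhdr{Estimating losses}
Consider a window of ranks just above $u$. If $u>a$, then every rank in the window
produces a rejection. If the window lies below $a$, then none does. The principal
knows how often $U$ falls in the window, so a shortfall of rejections there is
evidence that hypotheses of rank $u$ are accepting.

To make this precise, let $W_u=(u,2u+w]$ and $\pi(u)=\P(U\in W_u)$. For
$u\in(0,1]$ put
\begin{equation}\label{eq:z}
z(u)=\begin{cases}
\dfrac4w\,\one\{a<U<u\} & \text{if } y=+1,\\[2mm]
1-\dfrac{\one\{U>a,\ U\in W_u\}}{\pi(u)} & \text{if } y=-1.
\end{cases}
\end{equation}
Call $h$ \emph{light} if $p(h)\le w$ and \emph{heavy} otherwise. Heavy hypotheses
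are deployed often enough to be evaluated directly. We set
\begin{equation}\label{eq:real}
\hl(h)=\frac1{p(h)}\int_{I_h}z(u)\,du\quad(h\text{ light}),\qquad
\hl(h)=\frac{\one\{k=1,\ h_1=h\}\,\ell(f)}{\nu(1)\,p(h)}\quad(h\text{ heavy}).
\end{equation}
The principal can always compute $\hl$. After a rejection this follows from
Proposition~\ref{prop:rank}. After an acceptance $z$ is a known constant, so the
intervals $I_h$ are not needed.

\xhdr{Updating weights}
We use the negative Bose--Einstein entropy $\Psi(p)=\sum_h\psi(p(h))$, where
\[
\psi(s)=s\log s-(s+w)\log(s+w)+w\log w,
\]
and write $B_\Psi$ for its Bregman divergence. It acts like the Shannon entropy on
light hypotheses and like a logarithmic barrier on heavy ones.

\begin{algorithm}[t]
\caption{Mirror descent on clean ranks}\label{alg}
\KwIn{resolution $w$, step size $\eta$, law $\nu$, a loss estimator}
Let $p_1$ be uniform on $\cH$\;
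\For{$t=1,\dots,T$}{
Draw $k\sim\nu$ and $h_1,\dots,h_k\sim p_t$, and deploy $f_t=h_1\cup\dots\cup h_k$\;
\eIf{the agent is rejected}{the report is $x_t$; compute the intervals $I_h$ and
the rank $U$\;}{discard the report\;}
Form $\hl_t$, and let $p_{t+1}$ minimize $\eta\langle p,\hl_t\rangle+B_\Psi(p,p_t)$
over distributions $p$\;
}
\KwOut{one hypothesis drawn from $\frac1T\sum_{t\le T}p_t$}
\end{algorithm}

\begin{theorem}[Details in Theorems~\ref{thm:up} and~\ref{thm:low}]\label{thm:pac}
The minimax realizable sample complexity is $\Theta(\log(1+n\eps)/\eps^2)$. It is
attained with an output in $\cH$.
\end{theorem}
\begin{proof}[Proof sketch]
The target has expected estimated loss $0$. The expected estimated loss of $p_t$ is
at least half of its true loss, up to an error $w$. The variance is governed by
$V=\int_0^1du/\pi(u)$, and a heavy-tailed $\nu$ makes $V$ a constant. Mirror
descent then gives average error $O(w+(1+\Lambda(w))/(wT))$, and we take $w$
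proportional to $\eps$.

For the lower bound we place negative agents at random distances from the $n$
hypotheses, and give a fraction $\Theta(\eps)$ of them a useful budget. Agents who
stay put give $O(\eps^2)$ information per round about \emph{each} hypothesis. All
remaining information amounts to $O(\eps)$ \emph{in total} over the hypotheses. A
version of Fano's inequality with stopping times combines the two.
\end{proof}

\subsection{Online mistakes}
Large unions accept many negative agents, so they are too costly when every round
counts. We therefore deploy a single hypothesis, or with small probability the
empty classifier. This raises $V$ to order $\log(1/w)$, and the increase cannot be
avoided.

\begin{theorem}[Details in Theorems~\ref{thm:up} and~\ref{thm:low}]\label{thm:mb}
For every $T\ge1$, the minimax mistake bound is $\Theta(\mathsf M(n,T))$, where
\[
\mathsf M(n,T)=\sup_{0<w\le1}\min\Big\{wT\log\frac ew,\ \frac{\log(1+nw)}{w}\Big\}.
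\]
\end{theorem}
\noindent
Balancing the two terms gives $\Theta(\sqrt{T\log n\log T})$ when
$T\le n\le e^{\sqrt T}$, and $\Theta(n)$ when $T\ge n^2/\log n$.
\begin{proof}[Proof sketch]
The upper bound is the previous argument with the new value of $V$. For the lower
bound, we let a negative agent reach a fraction $u$ of the hypotheses with
probability about $w/u$. Each of the $\log(1/w)$ scales of $u$ then adds about $w$
to the error of a wrong hypothesis. Yet the principal gains only $O(w)$ information
about a typical hypothesis per mistake, whichever classifier is deployed.
\end{proof}

\section{Beyond realizable agents}\label{sec:agn}
Without realizability we cannot afford to lose a factor of two in the estimated
loss. We therefore use windows of equal length $w$. They lie below $u$ for positive
agents and above $u$ for negative ones:
\begin{equation}\label{eq:agn}
\zeta(u)=\frac{1+w}{w}\,\one\{U>a,\ 0<y(u-U)\le w\},\qquad
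\hl(h)=\frac{y}{p(h)}\int_{I_h}\zeta(u)\,du .
\end{equation}
This estimator vanishes after an acceptance, so it too reads only clean reports.

\begin{theorem}[Details in Theorems~\ref{thm:aup} and~\ref{thm:alow}]\label{thm:agn}
The minimax agnostic sample complexity is $\Theta(\log(1+n\eps)/\eps^3)$. For every
$T\ge1$, the minimax regret is $\Theta(\mathsf R(n,T))$, where
\[
\mathsf R(n,T)=\sup_{0<w\le1}\min\Big\{wT,\ \frac{\log(1+nw)}{w^2}\Big\}.
\]
\end{theorem}
\noindent
The regret is thus $\Theta(T^{2/3}\log^{1/3}n)$ when $T\le n\le e^T$, and
$\Theta(\sqrt{nT})$ when $T\ge n^3$.
\begin{proof}[Proof sketch]
Up to a common shift, the estimator never overstates a loss in expectation. It is
exact unless the window contains $a$. The ranks for which this happens have total
weight at most $w$, wherever $a$ lies, so no smoothness of the budgets is needed.
The variance is $O(1/w)$, which gives regret $O(wT+(1+\Lambda(w))/w^2)$. In the
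lower bound, each hypothesis lies at one of about $1/w$ random distances from the
agent. The budgets of positive and negative agents have the same distribution,
except for a small bump at the distance of the best hypothesis.
\end{proof}

\xhdr{Extension to other feedback models}
Three further kinds of feedback are considered in~\cite{SBM}. If $x_t$ is disclosed
after each round, Theorem~\ref{thm:agn} is unchanged. If it is disclosed before the
round, the rates are still unchanged for large classes. If no features are seen,
the rates are those of an $n$-armed bandit. Appendix~\ref{app:ext} proves the last
two claims.

\section{Conclusion}
We have determined, up to constant factors, the minimax sample complexity, mistake
bound and regret of strategic classification with private budgets and
post-manipulation feedback. The optimal rates can be reached without ever reading
the features of an accepted agent. Three questions remain.

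\xhdr{Infinite classes}
Our rates are worst-case in $|\cH|$. We do not give a combinatorial dimension that
describes an individual class and metric.

\xhdr{Computation}
Algorithm~\ref{alg} stores one weight per hypothesis. It is not clear whether an
optimization oracle for $\cH$ would suffice.

\xhdr{Unknown metrics}
Ranks exist because the manipulation sets at a point are nested in a known way. For
arbitrary sets, nearly linear dependence on $n$ is unavoidable~\cite{SBM}. The
case of a few candidate metrics lies between these extremes.

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem{ABBN} S.~Ahmadi, H.~Beyhaghi, A.~Blum, K.~Naggita. The strategic perceptron. EC, 2021.
\bibitem{ABY} S.~Ahmadi, A.~Blum, K.~Yang. Fundamental bounds on online strategic classification. EC, 2023.
\bibitem{AYZ} S.~Ahmadi, K.~Yang, H.~Zhang. Strategic Littlestone dimension: improved bounds on online strategic classification. arXiv:2407.11619, 2024.
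\bibitem{AB} J.-Y.~Audibert, S.~Bubeck. Minimax policies for adversarial and stochastic bandits. COLT, 2009.
\bibitem{CIM} Z.~Chase, S.~Ito, I.~Mehalel. A tight lower bound for non-stochastic multi-armed bandits with expert advice. arXiv:2511.00257, 2025.
\bibitem{CLP} Y.~Chen, Y.~Liu, C.~Podimata. Learning strategy-aware linear classifiers. NeurIPS, 2020.
\bibitem{CMMS} L.~Cohen, Y.~Mansour, S.~Moran, H.~Shao. Learnability gaps of strategic classification. COLT, 2024.
\bibitem{Dong} J.~Dong, A.~Roth, Z.~Schutzman, B.~Waggoner, Z.~S.~Wu. Strategic classification from revealed preferences. EC, 2018.
\bibitem{Elias} P.~Elias. Error-correcting codes for list decoding. IEEE Trans.\ Inf.\ Theory, 1991.
\bibitem{GMS} S.~Gerchinovitz, P.~M\'enard, G.~Stoltz. Fano's inequality for random variables. Statistical Science, 2020.
\bibitem{Hardt} M.~Hardt, N.~Megiddo, C.~Papadimitriou, M.~Wootters. Strategic classification. ITCS, 2016.
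\bibitem{HPW} K.~Harris, C.~Podimata, Z.~S.~Wu. Strategic apple tasting. NeurIPS, 2023.
\bibitem{HMS} C.~Hutton, A.~Melrod, H.~Shao. On randomized algorithms in online strategic classification. arXiv:2602.06257, 2026.
\bibitem{Ito} S.~Ito. On the minimax regret for contextual linear bandits and multi-armed bandits with expert advice. NeurIPS, 2024.
\bibitem{Kale} S.~Kale. Multiarmed bandits with limited expert advice. COLT, 2014.
\bibitem{KL} R.~Kleinberg, T.~Leighton. The value of knowing a demand curve: bounds on regret for online posted-price auctions. FOCS, 2003.
\bibitem{KLSZ} A.~Krishnamurthy, J.~Langford, A.~Slivkins, C.~Zhang. Contextual bandits with continuous actions: smoothing, zooming, and adapting. JMLR, 2020.
\bibitem{LUB} T.~Lechner, R.~Urner, S.~Ben-David. Strategic classification with unknown user manipulations. ICML, 2023.
\bibitem{Neu} G.~Neu. Explore no more: improved high-probability regret bounds for non-stochastic bandits. NeurIPS, 2015.
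\bibitem{SBM} H.~Shao, A.~Blum, O.~Montasser. Strategic classification under unknown personalized manipulation. NeurIPS, 2023. arXiv:2305.16501.
\bibitem{Sib} M.~Sibuya. Generalized hypergeometric, digamma and trigamma distributions. Ann.\ Inst.\ Statist.\ Math., 1979.
\end{thebibliography}

\appendix
\section{Useful inequalities}

\begin{lemma}[Mirror descent]\label{lem:omd}
Suppose that $\eta|\hl_t(h)|(1+p_t(h)/w)\le1/4$ for all $t$ and $h$. Then, for every
$h^*\in\cH$,
\[
\sum_t\big(\langle p_t,\hl_t\rangle-\hl_t(h^*)\big)\le\frac{1+\Lambda(w)}\eta
+2\eta\sum_tS_t,\qquad S_t:=\sum_hp_t(h)\Big(1+\frac{p_t(h)}w\Big)\hl_t(h)^2 .
\]
\end{lemma}
\begin{proof}
We have $\psi'(s)=\log\frac s{s+w}$ and $1/\psi''(s)=s(1+s/w)$. Since
$\psi'(0+)=-\infty$, all iterates have full support. Let $p^*$ be the point mass at
$h^*$. First-order optimality of $p_{t+1}$ gives
\[
\eta\langle p_t-p^*,\hl_t\rangle\le B_\Psi(p^*,p_t)-B_\Psi(p^*,p_{t+1})
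+\big[\eta\langle p_t-p_{t+1},\hl_t\rangle-B_\Psi(p_{t+1},p_t)\big].
\]
We bound the bracket one coordinate at a time. Put $s_0=p_t(h)$ and
$b=\eta\hl_t(h)$, so that $|b|\le s_0\psi''(s_0)/4$. On $(0,2s_0]$ we have
$\psi''\ge\psi''(s_0)/4$. Hence the concave function
$s\mapsto b(s_0-s)-B_\psi(s,s_0)$ has nonpositive derivative at $2s_0$, and its
maximum lies in $[0,2s_0]$. There it is at most
$b(s_0-s)-\psi''(s_0)(s-s_0)^2/8\le2b^2/\psi''(s_0)$. So the bracket is at most
$2\eta^2S_t$.

Now sum over $t$. We have $0\le-\psi(s)=s\log(1+w/s)+w\log(1+s/w)\le s\log(1+w/s)+s$.
Therefore $B_\Psi(p^*,p_1)=\psi(1)-n\psi(1/n)\le1+\Lambda(w)$.
\end{proof}

For the lower bounds, fix a learner and agent distributions $\cD_0,\dots,\cD_n$.
Let $\P_i$ be the law of the interaction with i.i.d.\ agents from $\cD_i$. Let
$\cF_t$ be generated by the learner's random seed and all that it has seen when it
chooses $f_t$, and let $\cF_{T+1}$ contain the whole transcript. Let $D_{i,t}$ be
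the Kullback--Leibler divergence between the conditional laws, under $\P_i$ and
$\P_0$, of the next observation given $\cF_t$. The following is Fano's inequality
for arbitrary events (see~\cite{GMS}), applied at stopping times.

\begin{lemma}\label{lem:fano}
For $i\in[n]$, let $\tau_i\le T+1$ be a stopping time with
$\sum_{t<\tau_i}D_{i,t}\le D$, and let $E_i\in\cF_{\tau_i}$. If
$\sum_i\P_0(E_i)\le m<n$, then
\[
\frac1n\sum_i\P_i(E_i)\le\frac{D+\log2}{\log(n/m)}.
\]
\end{lemma}
\begin{proof}
By the chain rule, the divergence of $\P_i$ from $\P_0$ on $\cF_{\tau_i}$ is at most
$D$. By data processing, the binary divergence $\mathrm{kl}(\P_i(E_i),\P_0(E_i))$ is
also at most $D$. Average over $i$ using joint convexity, and apply
$\mathrm{kl}(\bar p,\bar q)\ge\bar p\log(1/\bar q)-\log2$.
\end{proof}

Let $\KL_i(f)$ be the divergence between the laws of one round of feedback to $f$
under $\cD_i$ and $\cD_0$. Fix $c_0=e^{-9}$, and assume from now on that $n\ge e^9$.

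\begin{lemma}[Hiding the target]\label{lem:hide}
Let $\theta>0$ and $0<Q\le c_0\Lambda(\theta)/\theta$. Suppose that for every $f$
there are nonnegative numbers $c(f)$ and $\kappa_i(f)$ with
\[
\KL_i(f)\le\theta c(f)+\kappa_i(f),\qquad\sum_i\kappa_i(f)\le c(f).
\]
Consider a learner that may stop early, always has $\sum_tc(f_t)\le Q$ over the
rounds it plays, and then names an index $\hat\imath$. Then
\[
\frac1n\sum_i\P_i\Big(\hat\imath=i\ \text{ or }\ \sum_t\kappa_i(f_t)>1+\theta Q\Big)\le\frac12 .
\]
\end{lemma}
\begin{proof}
Let $E_i$ be the displayed event. Let $\tau_i$ be the first $t$ with
$\sum_{s\le t}\kappa_i(f_s)>1+\theta Q$, or $T+1$ if there is none. Then
$E_i\in\cF_{\tau_i}$, and we may take $D=1+2\theta Q$ in Lemma~\ref{lem:fano}. On any
transcript at most $1+Q/(1+\theta Q)$ of the events occur, so we may take
$m=1+\min\{Q,1/\theta\}$.

If $\theta Q\le1$, then $D+\log2\le4$. Also $Q\le c_0n$, so
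$n/m\ge(1/n+c_0)^{-1}\ge e^8$. The bound in Lemma~\ref{lem:fano} is at most $1/2$.

If $\theta Q>1$, then $D+\log2\le4\theta Q\le4c_0\Lambda(\theta)$. We use the lemma
only with $\theta\le1$, and assume this. Since $\Lambda(\theta)>1/c_0$, we have
$n/m\ge n\theta/2\ge\sqrt{1+n\theta}$. The bound is then at most $8c_0\le1/2$.
\end{proof}

\section{Proofs for Section~\ref{sec:real}}
\subsection{Upper bounds}
We use two laws for $k$. The \emph{online law} has $\nu(0)=w$ and $\nu(1)=1-w$. The
\emph{batch law} has generating function $\sum_k\nu(k)s^k=1-\frac12\sqrt{1-s}$. Its
coefficients are nonnegative and sum to $1$, with $\nu(0)=1/2$ and $\nu(1)=1/4$. It
is an equal mixture of $0$ and a Sibuya distribution~\cite{Sib}.

\begin{lemma}\label{lem:laws}
Let $w\le1/2$ and $V=\int_0^1du/\pi(u)$. Under both laws, $\nu(1)\ge1/4$, the density
of $U$ on $(0,1]$ is at least $1/4$, and $\pi(u)\ge w/10$. Moreover, $V\le16$ for the
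batch law and $V\le6\log(1/w)$ for the online law.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:rank}(iii), the density on $(0,1]$ is $1/(4\sqrt u)$ for the
batch law and $1-w$ for the online law.

If $u<1/2$, then $W_u$ contains $(u,u+\frac{u+w}2]$, which is a subset of $(0,1]$.
This gives $\pi(u)\ge\frac{u+w}{8\sqrt{3(u+w)/2}}\ge\frac{\sqrt{u+w}}{10}$ for the
batch law and $\pi(u)\ge\frac{u+w}4$ for the online law. If $u\ge1/2$, then $W_u$
contains $(u,1+w]$. This gives $\pi(u)\ge\frac12$ and $\pi(u)\ge\frac{1-u+w}2$,
respectively. Integrating, we get $V\le10\sqrt2+1\le16$ for the batch law and
$V\le6\log(1+\frac1{2w})\le6\log(1/w)$ for the online law.
\end{proof}

In the next lemma, expectations are over the principal's randomness in one round,
given $p$ and the agent.

\begin{lemma}\label{lem:est}
Use the estimator~\eqref{eq:real} with either law, and put $g=\E\langle p,\hl\rangle$.
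\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] $\E\hl(h)\ge0$ for all $h$, with equality if $\ell(h)=0$.
\item[(b)] $\langle p,\ell\rangle\le2g+w$.
\item[(c)] $|\hl(h)|(1+p(h)/w)\le20/w$ for all $h$, and $\E S\le8g/w+2(1+V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For heavy $h$ we have $\E\hl(h)=\ell(h)$. From~\eqref{eq:z} and
Lemma~\ref{lem:laws}, $\E z(u)\ge0$ for all $u$, and the following hold.
\begin{itemize}\setlength{\itemsep}{0pt}
\item If $y=+1$, then $\E z=0$ on $(0,a]$, and $\E z\ge1$ on $L:=[a+w,1]$.
\item If $y=-1$, then $\E z=0$ on $(a,1]$, and $\E z=1$ on $L:=(0,(a-w)/2]$.
\end{itemize}
Here $L$ may be empty. If $\ell(h)=0$, then $I_h$ lies in the region where $\E z=0$.
This proves (a).

For (b), we claim that $p(h)\E\hl(h)\ge|I_h\cap L|$ for every $h$. For light $h$ this
follows from the facts above. If $h$ is heavy and $I_h$ meets $L$, then $\ell(h)=1$,
so the left side is $p(h)$. Summing over $h$ gives $g\ge|L|$. Since
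$\langle p,\ell\rangle$ equals $1-a$ when $y=+1$ and $a$ when $y=-1$, we have
$|L|\ge(\langle p,\ell\rangle-w)/2$.

For (c), a heavy $h$ has $0\le\hl(h)\le4/p(h)$ and $1+p(h)/w\le2p(h)/w$. A light $h$
has $1+p(h)/w\le2$, and $0\le\hl(h)\le4/w$ if $y=+1$. In both cases
$0\le\hl(h)(1+p(h)/w)\le8/w$. By (a), these terms contribute at most $8g/w$ to $\E S$.
It remains to treat light $h$ when $y=-1$. Here $|z(u)|\le10/w$ and
$\E z(u)^2\le1+1/\pi(u)$. By Jensen's inequality, $p(h)\hl(h)^2\le\int_{I_h}z^2$. So
these terms contribute at most $2(1+V)$.
\end{proof}

\begin{theorem}\label{thm:up}
Run Algorithm~\ref{alg} with the estimator~\eqref{eq:real}, either law, $w\le1/2$ and
$\eta=w/80$. On every realizable sequence,
\begin{equation}\label{eq:up}
\E\sum_t\langle p_t,\ell_t\rangle\le\frac{200(1+\Lambda(w))}{w}+\Big(2+\frac V8\Big)wT .
\end{equation}
Consequently, the upper bounds of Theorems~\ref{thm:pac} and~\ref{thm:mb} hold.
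\end{theorem}
\begin{proof}
By Lemma~\ref{lem:est}(c), Lemma~\ref{lem:omd} applies. Take $h^*$ with zero loss and
put $\Gamma=\E\sum_t\langle p_t,\hl_t\rangle$. Parts (a) and (c) give
\[
\Gamma\le\frac{80(1+\Lambda(w))}w+\frac\Gamma5+\frac{(1+V)wT}{20}.
\]
Hence $\Gamma\le100(1+\Lambda(w))/w+(1+V)wT/16$, and part (b) gives~\eqref{eq:up}.

For small classes we also use the \emph{elimination} algorithm. It deploys one
hypothesis until that hypothesis errs, and then discards it. It makes fewer than $n$
mistakes.

\emph{Sample complexity.} Suppose that $n\eps\ge1$. Use the batch law with
$w=\eps/24$ and $T=\lceil50(1+\Lambda(w))/w^2\rceil=O(\Lambda(\eps)/\eps^2)$. Since
$p_t$ is independent of agent $t$, the output has expected error
$\frac1T\E\sum_t\langle p_t,\ell_t\rangle\le8w=\eps/3$. Markov's inequality completes
this case. If $n\eps<1$, run elimination for
$\lceil3n/\eps\rceil=O(\Lambda(\eps)/\eps^2)$ rounds and output the hypothesis from a
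uniformly random round. Its expected error is again at most $\eps/3$.

\emph{Mistakes.} Under the online law, the empty classifier adds at most $wT$ expected
mistakes. The total is at most $200(1+\Lambda(w))/w+3wT\log(e/w)$. In the definition of
$\mathsf M$, the first term increases from $0$ and the second decreases. If they do not
cross in $(0,1/2]$, then $\mathsf M\ge T/2$ and there is nothing to prove. Otherwise
let $w$ be the crossing point. If $nw\ge1$, then $1+\Lambda(w)\le3\Lambda(w)$ and our
bound is $O(\mathsf M)$. If $nw<1$, then $\mathsf M=\Lambda(w)/w\ge n\log2$ and
elimination suffices.
\end{proof}

\subsection{Lower bounds}
\xhdr{The instance}
Let $\cX$ be the disjoint union of a point $o$, the set $[n]$ and the cube $(0,1)^n$.
For $j\in[n]$ and $x\in(0,1)^n$, put $d(o,j)=2+j/n$ and $d(x,j)=2+x_j$. All other
distinct pairs are at distance $4$. Every nonzero distance lies in $[2,4]$, so $d$ is
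a metric. Let $\cH=\{\{j\}:j\in[n]\}$.

Fix $\theta\in(0,1/4]$ and a random variable $Z\in[0,1/2]$ whose tail satisfies
\begin{equation}\label{eq:tail}
G(u):=\P(Z\ge u)\le\min\{1/2,\ \theta/u\}\qquad\text{for all }u>0.
\end{equation}
Under $\cD_i$, the agent is $(o,3,+1)$ with probability $1/4$ and $(o,0,-1)$ with
probability $1/4$. Otherwise it is the \emph{cube agent}
\[
\big(x,\ 2+Z\,\one\{Z<x_i\},\ -1\big),
\]
with $x$ uniform on the cube and independent of $Z$. The hypothesis $\{i\}$ has error
$0$ under $\cD_i$. The reference law $\cD_0$ is defined in the same way, except that
$x_i$ in the budget is replaced by an independent uniform $\xi\in(0,1)$. We write
$\err_i$ for the error under $\cD_i$.

For a classifier $f$, let $A=f\cap[n]$. If $A\neq\emptyset$, let
$s=\min_{j\in A}x_j$, let $J$ be the almost surely unique minimizer, and put
$\mu(f)=\P(s\le Z)=\E G(s)$. If $A=\emptyset$, put $\mu(f)=1$.

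\begin{lemma}\label{lem:loss}
We have $\E Z\le\mu(f)\le1$. Also, $\err_i(f)\ge\mu(f)/8$ unless $A=\{i\}$.
\end{lemma}
\begin{proof}
The first claim holds because $\P(x_j\le Z)=\E Z$. If $A=\emptyset$, the two agents at
$o$ receive the same decision, so the error is at least $1/4$. Otherwise suppose that
$A\setminus\{i\}\neq\emptyset$, and let $s'=\min_{j\in A\setminus\{i\}}x_j$. Then
$\mu(f)\le\P(s'\le Z)+\P(x_i\le Z)\le2\P(s'\le Z)$. Since $x_i$ is independent of
$(s',Z)$ and $Z\le1/2$, we get $\err_i(f)\ge\frac12\P(s'\le Z<x_i)\ge\frac14\P(s'\le Z)$.
\end{proof}

\begin{lemma}\label{lem:info}
For every $f$ there are numbers $\kappa_i(f)\ge0$ such that
\[
\KL_i(f)\le4\theta\mu(f)+\kappa_i(f),\qquad\sum_i\kappa_i(f)\le6\mu(f).
\]
If $A=\emptyset$, then $\KL_i(f)=0$ and we take $\kappa_i(f)=0$.
\end{lemma}
\begin{proof}
If $A=\emptyset$, no cube agent moves, so the feedback has the same law in all cases.
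Let $A\ne\emptyset$. We give the learner extra information, which can only increase
the divergence: whether the agent is a cube agent, and the value of $Z$ whenever a
cube agent moves. Agents at $o$ then contribute nothing. A cube agent moves exactly
when $x\notin f$ and $s\le Z<x_i$, and it then reports $J$. We bound $\KL$ by the
$\chi^2$-divergence for cube agents, which is a sum of two parts.

\emph{Agents who stay.} Let
\[
q(s,\xi)=\P(s\le Z<\xi)=G(s)-G(\max\{s,\xi\}),\qquad
\bar q(s)=\int_0^1q(s,\xi)\,d\xi\le G(s)\le\tfrac12 .
\]
At $x\in f$, the density of reports is $1$ under both laws. At $x\notin f$, it is
$1-q(s,x_i)$ under $\cD_i$ and $1-\bar q(s)$ under $\cD_0$. So this part is at most
$2\E(q(s,x_i)-\bar q(s))^2$.

On the event $J\ne i$ we have $s=s':=\min_{j\in A\setminus\{i\}}x_j$, and $s'$ is
independent of $x_i$. For fixed $s'$, condition~\eqref{eq:tail} gives
\[
\operatorname{Var}_\xi q(s',\xi)\le\int_0^1G(\max\{s',\xi\})^2d\xi
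\le\int_0^\infty\min\{G(s'),\theta/\xi\}^2d\xi=2\theta G(s').
\]
Since $G(s')\le G(s)$ always, the event $J\ne i$ contributes at most $4\theta\mu(f)$.
On the event $J=i$ we have $q(s,x_i)=0$ and $2\bar q(s)^2\le G(s)$. This event
contributes at most $\kappa_i':=\E[\one\{J=i\}G(s)]$, and $\sum_i\kappa_i'=\mu(f)$.

\emph{Agents who move.} Condition on $Z=\rho\in(0,1/2]$ and fix $j\in A$. Define
\[
b_j=\one\{J=j,\ s\le\rho\},\qquad m_j=b_j\one\{x\notin f\},\qquad
\phi_i=\one\{x_i\le\rho\}-\rho .
\]
A move to $j$ has probability $(1-\rho)\E m_j$ under $\cD_0$ and
$(1-\rho)\E m_j-\E[m_j\phi_i]$ under $\cD_i$. Its contribution is at most
$2(\E[m_j\phi_i])^2/\E m_j$, and is $0$ if $\E m_j=0$.

Condition on $J=j$ and on a value $s\le\rho$. Then the $\phi_i$ are independent, with
variances at most $1/4$. Their means are $1-\rho$ for $i=j$, $-s\frac{1-\rho}{1-s}$ for
$i\in A\setminus\{j\}$, and $0$ for $i\notin A$. The mean vector thus has squared norm
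at most $1+|A|s^2\le1+|A|s$. For any unit vector $v\in\mathbb R^n$, Cauchy--Schwarz
now gives
\[
(\E[m_j\langle v,\phi\rangle])^2\le\E m_j\cdot\E[b_j\langle v,\phi\rangle^2]
\le\E m_j\cdot\E\big[b_j(\tfrac54+|A|s)\big].
\]
The supremum of the left side over $v$ is $\sum_i(\E[m_j\phi_i])^2$. So the
contributions of all $i$ and $j$ together are at most
\[
2\,\E\big[\one\{s\le\rho\}(\tfrac54+|A|s)\big]\le\tfrac92\,\P(s\le\rho),
\]
where we used $\E[s\mid s\le\rho]\le\E s=1/(|A|+1)$. Averaging over $Z$, the moves
contribute amounts $\kappa_i''$ with $\sum_i\kappa_i''\le\frac92\mu(f)$. Set
$\kappa_i=\kappa_i'+\kappa_i''$.
\end{proof}

\begin{theorem}\label{thm:low}
For this space and class, the realizable sample complexity is
$\Omega(\Lambda(\eps)/\eps^2)$ for $\eps\le1/36$, and the mistake bound is
$\Omega(\mathsf M(n,T))$.
\end{theorem}
\begin{proof}
\emph{Sample complexity.} Let $\theta=9\eps$. Let $Z=1/2$ with probability $2\theta$,
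and $Z=0$ otherwise. Then~\eqref{eq:tail} holds and $\E Z=\theta$. By
Lemma~\ref{lem:loss}, an output with $\err_i\le\eps$ has $A=\{i\}$, so it identifies
$i$. Since $\mu(f)\le2\theta$ whenever $A\ne\emptyset$, Lemma~\ref{lem:info} lets us
apply Lemma~\ref{lem:hide} with $c(f)=12\theta$. If
$12\theta T\le c_0\Lambda(\theta)/\theta$, the learner therefore succeeds with
probability at most $1/2$ for some $i$.

\emph{Mistakes.} Fix $w\in(0,1]$ and let $\theta=w/16$. Choose $Z$ so that equality
holds in~\eqref{eq:tail} for $u\le1/2$. Then
\[
\E Z=\int_0^{1/2}G(u)\,du=\theta\log\frac{e}{4\theta}\ge\frac w{16}\log\frac ew .
\]
Let $Q=c_0\min\{wT\log(e/w),\ \Lambda(w)/w\}$, so that $Q\le T\,\E Z$ and
$Q\le c_0\Lambda(\theta)/\theta$. We apply Lemma~\ref{lem:hide} with $c(f)=7\mu(f)$, and
with $\kappa_i(f)+\mu(f)\one\{A=\{i\}\}$ in place of $\kappa_i(f)$.

Stop the learner just before the first round that would take $\sum_tc(f_t)$ above $Q$.
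Such a round exists because $c(f)\ge7\E Z$. Since $\mu\le1$, the rounds played satisfy
$\sum_t\mu(f_t)\ge Q/7-1$. Now draw $i$ uniformly. By Lemma~\ref{lem:hide}, with
probability at least $1/2$ the rounds with $f_t\cap[n]=\{i\}$ contribute at most
$1+Q/16$ to this sum. The other rounds then contribute at least $Q/14-2$. By
Lemma~\ref{lem:loss}, the expected number of mistakes is
\[
\E\sum_t\err_i(f_t)\ge\frac1{16}\Big(\frac Q{14}-2\Big).
\]
The mistake bound is also at least $1/64$. To see this, use the two-point law of $Z$
above with $\theta=1/4$ and a uniform $i$, and apply Lemma~\ref{lem:loss} to round one.
The larger of these two bounds is $\Omega(Q)$. The random sequences used are
realizable, so some fixed realizable sequence attains the bound. Finally, take the
supremum over $w$.
\end{proof}

\section{Proofs for Section~\ref{sec:agn}}
\subsection{Upper bounds}
\begin{theorem}\label{thm:aup}
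Run Algorithm~\ref{alg} with the estimator~\eqref{eq:agn}, $w\le1/2$, $\eta=w^2/12$,
$\nu(0)=\frac w{1+w}$ and $\nu(1)=\frac1{1+w}$. For every sequence and every $h^*\in\cH$,
\begin{equation}\label{eq:aup}
\E\sum_t\big(\langle p_t,\ell_t\rangle-\ell_t(h^*)\big)
\le\frac{12(1+\Lambda(w))}{w^2}+\frac32wT .
\end{equation}
Consequently, the upper bounds of Theorem~\ref{thm:agn} hold.
\end{theorem}
\begin{proof}
Fix a round and condition on the past. The rank $U$ is uniform on $(0,1+w]$, so
$0\le\E\zeta(u)\le1$. If $y=+1$, then $\E\zeta(u)$ is $0$ for $u\le a$ and $1$ for
$u\ge a+w$. If $y=-1$, it is $0$ for $u\le a-w$ and $1$ for $u>a$. In both cases,
$y(\one\{u>a\}-\E\zeta(u))$ lies in $[0,1]$ and vanishes outside an interval of length
$w$.

For $u\in I_h$ we have $\ell(h)=\one\{y=-1\}+y\one\{u>a\}$. So the bias
$\beta(h):=\ell(h)-\one\{y=-1\}-\E\hl(h)$ satisfies $\beta(h)\ge0$ and
$\langle p,\beta\rangle\le w$. It follows that
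\[
\langle p,\ell\rangle-\ell(h^*)\le\E\big[\langle p,\hl\rangle-\hl(h^*)\big]+w .
\]
Next, $\zeta\le\frac3{2w}$ and $\int_0^1\zeta\le\frac32$. Hence
$|\hl(h)|(1+p(h)/w)\le3/w$, and $\E S\le\frac3w\int_0^1\E\zeta\le3/w$.
Lemma~\ref{lem:omd} now gives~\eqref{eq:aup}. The empty classifier adds at most $wT$
to the regret.

For small classes, we treat the hypotheses as the arms of an adversarial bandit with
losses in $[0,1]$. The algorithm of Audibert and Bubeck~\cite{AB} has expected regret
$O(\sqrt{nT})$ on every fixed loss sequence.

\emph{Regret.} If the two terms of $\mathsf R$ do not cross in $(0,1/2]$, then
$\mathsf R\ge T/2$. Otherwise let $w$ be the crossing point. If $nw\ge1$, then
\eqref{eq:aup} gives regret $O(\mathsf R)$. If $nw<1$, then
$\mathsf R^2=T\Lambda(w)/w\ge nT\log2$ and the bandit algorithm suffices.

\emph{Sample complexity.} If $n\eps\ge1$, take $w=\eps/9$ and
$T=\lceil8(1+\Lambda(w))/w^3\rceil$. By~\eqref{eq:aup}, the output has expected excess
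error at most $3w=\eps/3$. The excess is nonnegative because the output lies in $\cH$,
so Markov's inequality applies. If $n\eps<1$, apply the same argument to a random
iterate of the bandit algorithm, with $T=O(n/\eps^2)=O(\Lambda(\eps)/\eps^3)$.
\end{proof}

\subsection{Lower bounds}\label{app:alow}
\xhdr{The instance}
Fix an integer $K\ge3$ and let $\gamma=1/(2K)$. Let $\cX$ be the disjoint union of $[n]$
and $[K]^n$. Put $d(x,j)=2+(x_j-\frac j{n+1})/K$, and place all other distinct pairs at
distance $4$. Again let $\cH=\{\{j\}:j\in[n]\}$.

The features $x\in[K]^n$ and the label $y$ are uniform and independent. The budget is
$2+\rho/K$ with $\rho\in\{0,\dots,K\}$, so the agent reaches $j$ exactly when
$x_j\le\rho$. Under $\cD_i$,
\[
\P(\rho\ge l\mid x,y)=\frac34-\frac l{2K}+\gamma\,\one\{y=+1,\ x_i=l\}\qquad(l\in[K]).
\]
These numbers are nonincreasing in $l$ and lie in $[1/4,3/4]$. Under $\cD_0$ the last
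term is omitted.

For a classifier $f$ with $A=f\cap[n]$, let $s_f(x)=\min_{j\in A}x_j$ if $x\notin f$ and
$A\ne\emptyset$. Otherwise let $s_f(x)=0$; in this case the decision does not depend on
$\rho$. Then
\begin{equation}\label{eq:err}
\err_i(f)=\frac12-\frac\gamma2\,\alpha_i(f),\qquad\alpha_i(f):=\P(s_f(x)=x_i).
\end{equation}
So $\{i\}$ is optimal among all classifiers. Say that $f$ \emph{finds} $i$ if
$\alpha_i(f)\ge3/4$. If $f$ does not find $i$, its excess error exceeds $1/(16K)$. No
$f$ finds two indices $i\neq j$, since that would force $\P(x_i=x_j)\ge1/2$.

The report is determined by $x$, $f$ and the decision. Given $x$, the label and
decision have the same law under $\cD_i$ and $\cD_0$ unless $s_f(x)=x_i$. By the
$\chi^2$ bound for Bernoulli laws, their divergence is at most
\begin{equation}\label{eq:kl}
\frac12\cdot\frac{\gamma^2}{3/16}\,\one\{s_f(x)=x_i\}\le3\gamma^2\,\one\{s_f(x)=x_i\}.
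\end{equation}

\begin{lemma}\label{lem:red}
Let $i$ be uniform. Suppose that no learner using at most $N$ rounds outputs a
classifier that finds $i$ with probability above $1/2$. Then the sample complexity
exceeds $N$ for $\eps\le1/(16K)$, and the minimax regret is at least
$\min\{T,N\}/(32K)$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, each $f_t$ with $t\le\lfloor N\rfloor+1$
is computed from at most $N$ rounds, so its expected excess error is at least
$1/(32K)$. Later rounds have nonnegative excess by~\eqref{eq:err}.
\end{proof}

\begin{theorem}\label{thm:alow}
The lower bounds of Theorem~\ref{thm:agn} hold, even if $x_t$ is disclosed after each
round.
\end{theorem}
\begin{proof}
Let $u_i(f)$ be the probability that $i$ is the unique minimizer of $x_j$ over $j\in A$.
Then $\sum_iu_i(f)\le1$. If $s_f(x)=x_i$, then either $i$ is this unique minimizer or
$x_i=\min_{j\in A\setminus\{i\}}x_j$. Hence $\alpha_i(f)\le1/K+u_i(f)$.
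By~\eqref{eq:kl}, Lemma~\ref{lem:hide} applies with $\theta=1/K$, $c(f)=3\gamma^2$ and
$\kappa_i(f)=3\gamma^2u_i(f)$. So Lemma~\ref{lem:red} applies with
$N=c_0K^3\Lambda(1/K)$.

For the sample complexity, let $\eps\le1/48$ and take $K=\lfloor1/(16\eps)\rfloor$. For
the regret, fix $w\in(0,1]$ and take $K=\lceil3/w\rceil$. Then $T/K\ge wT/4$ and
$N/K\ge c_0\Lambda(w)/w^2$.
\end{proof}

\section{Extension to other feedback models}\label{app:ext}
Both results use the instance of Appendix~\ref{app:alow}.

\begin{proposition}[Features disclosed first]\label{prop:first}
Suppose that the principal sees $x_t$ before choosing $f_t$, and that the output may
likewise depend on the features of the test agent. The minimax agnostic sample
complexity is $\Theta(\log n/\eps^3)$ for $n\ge\eps^{-3}$. The minimax regret is
$\Theta(T^{2/3}\log^{1/3}n)$ for $\log n\le T\le n$.
\end{proposition}
\begin{proof}
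The upper bounds follow from Theorem~\ref{thm:aup}. Equations~\eqref{eq:err}
and~\eqref{eq:kl}, the uniqueness of a found index, and Lemma~\ref{lem:red} remain
valid when $f$ depends on $x$. We show that, for $K\ge7$ and $n\ge K^3$,
Lemma~\ref{lem:red} applies with $N=K^3\log n/150$.

Consider a learner that uses $T\le N$ rounds. Let $B=\lceil K^2\log n/20\rceil$, so that
$T\le KB/e^2$. Let $s_t=s_{f_t}(x_t)$, and let $C_i$ count the rounds with
$s_t=x_{t,i}$. We bound the number of large counts by the usual list-decoding argument
for random codes (cf.~\cite{Elias}). For a \emph{fixed} sequence $(s_t)$, the $C_i$ are
independent and $\P(C_i\ge B)\le\binom TBK^{-B}\le e^{-B}$. So the probability that
\emph{some} sequence has $K^2$ indices with $C_i\ge B$ is at most
\[
(K+1)^Tn^{K^2}e^{-K^2B}\le\exp\big(K^2B(e^{-2}+\tfrac12-1)\big)\le1/n .
\]
Thus, whatever the learner does, the expected number of such indices is at most $K^2$.

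Let $\tau_i$ be the round in which $C_i$ reaches $B$, or $T+1$ if there is none. Let
$E_i$ be the event that $\tau_i\le T$ or that the output finds $i$. Here $x_t$ is
$\cF_t$-measurable, so $\tau_i$ is a stopping time. By~\eqref{eq:kl},
Lemma~\ref{lem:fano} applies with $D=3\gamma^2(B-1)\le\frac3{80}\log n$ and
$m=K^2+1\le2n^{2/3}$. Since $\log n\ge9$, it gives $\frac1n\sum_i\P_i(E_i)\le1/2$, as
required.

For the sample complexity, take $K=\lfloor1/(16\eps)\rfloor$. For the regret, take the
least $K\ge7$ with $N\ge T$. Then $K=\Theta((T/\log n)^{1/3})$, and $K^3\le n$ once $n$
exceeds an absolute constant.
\end{proof}

\begin{proposition}[No features]
If the principal sees only the label and the decision, then the minimax agnostic sample
complexity is $\Theta(n/\eps^2)$ and the minimax regret is $\Theta(\min\{T,\sqrt{nT}\})$.
\end{proposition}
\begin{proof}
The bandit algorithm gives the upper bounds. For the lower bounds, redefine $\cD_0$ by
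replacing $x_i$ in the definition of $\cD_i$ with an independent uniform element of
$[K]$. Let $\sigma=\P(s_f(x)\ne0)$. If $\sigma=0$, then $\KL_i(f)=0$. Otherwise, given
$y=+1$, both decisions have probability at least $\sigma/4$ under $\cD_0$, and these
probabilities change by $\gamma|\alpha_i(f)-\sigma/K|$ under $\cD_i$. Hence
$\KL_i(f)\le4\gamma^2(\alpha_i(f)-\sigma/K)^2/\sigma$.

Let $e_1,\dots,e_K$ be the standard basis of $\mathbb R^K$, and let $e_0=0$. The random
vectors $e_{x_i}-\frac1K\one$, for $i\in[n]$, are orthogonal in $L^2$ and have norm at
most $1$. Their inner products with $e_{s_f(x)}$ are $\alpha_i(f)-\sigma/K$, and
$e_{s_f(x)}$ has squared norm $\sigma$. Bessel's inequality gives
$\sum_i\KL_i(f)\le4\gamma^2=1/K^2$.

Apply Lemma~\ref{lem:hide} with $\theta=1/n$, $c(f)=1/K^2$ and $\kappa_i=\KL_i$. Then
Lemma~\ref{lem:red} applies with $N=c_0K^2n\log2$. Take $K=\lfloor1/(16\eps)\rfloor$ for
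the sample complexity and $K=\max\{3,\lceil\sqrt{T/n}\rceil\}$ for the regret.
\end{proof}

\end{document}
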